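\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\textsf{P}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\Rec}{\textup{\textsc{Reconf}}(\Gamma)}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{A trichotomy for valued constraint reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reconfiguration under a cost threshold for conservative valued constraint satisfaction
problems over arbitrary finite domains. We show that the problem is in \cP, \NP-complete, or
\PSPACE-complete, and that the cases are told apart by a finite \emph{conflict graph} of the
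constraint language: \NP-completeness arises when there is a conflict and this graph is bipartite.
The trichotomy covers all finite-valued languages, all languages with a tractable feasibility
problem, all Boolean languages, and minimum cost homomorphisms to every undirected graph.
For arbitrary languages, we show that either the problem is \PSPACE-complete or costs increase
the diameter of the solution space at most polynomially.
\end{abstract}

\section{Introduction}\label{sec-intro}
A system that can only be changed a little at a time may have to pass through expensive states on
its way from one cheap state to another. Can it make the trip within a given budget? In physics
this is the question of the height of an \emph{energy barrier}. In computer science it is the
standard way to turn an optimization problem into a \emph{reconfiguration}
problem~\cite{Ito}. Most reconfiguration problems whose complexity is known are in \cP\ or
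\PSPACE-complete. Lokshtanov and Mouawad~\cite{LM} found a natural exception: under token
addition/removal, {\sc Independent Set Reconfiguration} is \NP-complete on bipartite graphs.
This raises the question of which other problems behave in this way, and why.

We study this question for \emph{valued constraint satisfaction problems}. Fix a finite domain $D$.
A \emph{language} $\Gamma$ is a finite set of functions $\varphi\colon D^r \to \Q\cup\{\infty\}$, of
any arities. An \emph{energy} over $\Gamma$, on a set $V$ of $n$ variables, is a function
\[
E(x) = \sum_{j} w_j\,\varphi_j(x_{j_1},\ldots,x_{j_r}) + \sum_{i\in V} u_i(x_i), \qquad x\in D^V,
\]
where $\varphi_j\in\Gamma$, the weights $w_j$ are positive rationals, and the unary costs
$u_i\colon D\to\Q$ are arbitrary. Allowing all unary costs is known as the \emph{conservative}
setting. The nodes of the \emph{reconfiguration graph} $\mc{R}_k(E)$ are the configurations $x$
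with $E(x)\le k$, and two nodes are adjacent if they differ in one variable. The graph
$\mc{R}_\infty(E)$ is defined in the same way on the \emph{feasible} configurations, those of
finite energy. In the problem $\Rec$ we are given $E$, $k$, and two nodes $s$ and $t$ of
$\mc{R}_k(E)$, and we ask whether they lie in the same component.

The complexity of \emph{minimizing} $E$ was classified by Kolmogorov and \v{Z}ivn\'y~\cite{KZ},
building on work of Takhanov~\cite{Takhanov}. To our knowledge, the earlier classifications for
reconfiguration concern constraints without costs. Gopalan et al.~\cite{GKMP}, with a correction by
Schwerdtfeger~\cite{Schw}, proved a dichotomy between \cP\ and \PSPACE-complete on the Boolean
domain, and \NP-complete cases appear there once the length of the sequence is
bounded~\cite{MNPR}. On larger domains there are results for colorings~\cite{BC,CHJ}, for
homomorphisms to square-free graphs~\cite{Wrochna}, and under algebraic conditions~\cite{Kimura}.

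Our classification is in terms of the \emph{conflict graph} $X(\Gamma)$. Its vertices are the
\emph{transitions} $(a,b)$, where $a \neq b$ are values in $D$. Each transition is adjacent to its
reverse. Two transitions are also adjacent if they \emph{conflict}: some constraint allows each of
them separately, but performing both, at two different variables, costs more than the sum of the two
separate changes. The graph can be read off from the tables of $\Gamma$. For every language we prove
the following (Theorem~\ref{th-main}).
\begin{itemize}
\item If there are no conflicts, then $\Rec$ is in \cP.
\item If there is a conflict and $X(\Gamma)$ is bipartite, then $\Rec$ is \NP-hard. Every
component of $\mc{R}_k(E)$ has diameter $\Oh(n^2\Delta^6)$, where $\Delta$ is the diameter of the
component of $\mc{R}_\infty(E)$ that contains it. The bound does not depend on the weights or on $k$.
\item If $X(\Gamma)$ is not bipartite, then $\Rec$ is \PSPACE-complete.
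\end{itemize}
In the second case we show that $\Delta$ is polynomial, so that the problem is \NP-complete, for
three families of languages. The first consists of the \emph{Taylor} languages. It contains every
finite-valued language, and every language for which extending a partial assignment to a feasible
configuration is not \NP-complete. The second consists of all Boolean languages, and the third of
the languages of minimum cost homomorphism problems to undirected graphs. Thus each family has a
complete trichotomy. On the Boolean domain we also obtain a trichotomy without assuming that unary
costs are available (Corollary~\ref{co-boolean}). The only conservative case whose complexity we do
not determine is that of a bipartite conflict graph with superpolynomial distances already in
$\mc{R}_\infty(E)$. Such languages exist (Section~\ref{sec-tame}).

One consequence is that, unless $\cP=\NP$, \emph{every conservative language whose minimization
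problem is in \cP\ has its reconfiguration problem in \NP}, with sequences of length $\Oh(n^2)$
(Corollary~\ref{co-tractable}). The converse fails. Finding a proper $3$-coloring is \NP-hard, and
reconfiguring $3$-colorings is in \cP~\cite{CHJ}; we find that reconfiguring them under a cost
threshold is \NP-complete. As a further example, the energy barrier problem with arbitrary fields is
\NP-complete for the ferromagnetic Ising model, and \PSPACE-complete for the ferromagnetic Potts model
with three or more spins.

Most of the work goes into the diameter bound (Section~\ref{sec-membership}). As in~\cite{LM}, we
descend to a local minimum along monotone paths, and we make this minimum unique by a perturbation.
The difficulty is that a bipartition of $X(\Gamma)$ only gives a tournament on $D$, which may have
cycles, so the configurations have no useful order. We unroll each component of $\mc{R}_\infty(E)$
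into a possibly infinite sublattice of $\Z^V$, on which the energy becomes submodular and periodic.
We then show that the descent takes polynomially many steps even on an infinite lattice.
The construction is in the spirit of the height functions used for
$3$-colorings and graph orientations~\cite{CHJ,Propp}, and of the topological method of
Wrochna~\cite{Wrochna}. The conflict graph is modeled on the graphs used in~\cite{KZ,Takhanov}.
Ours is defined without auxiliary variables, since minimizing over such variables need not preserve
barriers. Finally, in Section~\ref{sec-pspace} we use an odd cycle of $X(\Gamma)$ to simulate
independent sets in arbitrary graphs.

\section{Preliminaries}\label{sec-prelim}
We let $q=|D|\ge 2$. Constants in $\Oh(\cdot)$ may depend on $\Gamma$. Numbers are written in binary,
and a variable may occur several times in one constraint. We write $x[i\leftarrow a]$ for the
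configuration obtained from $x$ by giving variable $i$ the value $a$. If both are feasible, this
change is a \emph{move at $i$}. We allow trivial moves, with $a=x_i$, and a \emph{walk} is a sequence of
moves.

For $g,h\in\Z^V$, we let $g\vee h$ and $g\wedge h$ be the coordinatewise maximum and minimum, and we let
$\|h\|=\sum_i|h_i|$. A \emph{sublattice} is a set $\mc{L}\subseteq\Z^V$ closed under both operations.
We write $[a,b]=\{h\in\mc{L} \mid a\le h\le b\}$. A function $F\colon\mc{L}\to\Q$ is
\emph{submodular} if $F(g\vee h)+F(g\wedge h)\le F(g)+F(h)$ for all $g,h \in \mc{L}$. A \emph{path} in
$\mc{L}$ is a sequence of points in which consecutive points differ in at most one coordinate, by any amount.
Taking the join or the meet of a path with a fixed point gives a path.

\paragraph{The conflict graph.}
A \emph{section} is a binary function $\psi(u,v)$ obtained from some $\varphi\in\Gamma$ by filling
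each argument with $u$, with $v$, or with an element of $D$. Transitions $(a,b)$ and $(c,d)$
\emph{conflict} if, for some section $\psi$, the values $\psi(a,c)$, $\psi(b,c)$, $\psi(a,d)$ are
finite and
\begin{equation}\label{eq-conflict}
\psi(a,c)+\psi(b,d) > \psi(b,c)+\psi(a,d).
\end{equation}
The graph $X(\Gamma)$ has a \emph{conflict edge} between any two conflicting transitions, and a
\emph{reversal edge} between $(a,b)$ and $(b,a)$. A conflict edge may be a loop, which counts as an
odd cycle.

For example, for proper colorings the conflicting pairs are $(a,b)$ and $(c,b)$ with $a,b,c$ distinct.
With three colors, the transitions $(a,a+1)$ modulo $3$ form one side of a bipartition. With four
colors, $(1,4)$, $(2,4)$, $(3,4)$ form a triangle. Now take the cost that is $1$ on unequal values and $0$ on
equal ones. On two values, the only conflict is between $(1,2)$ and $(2,1)$. On three or more values,
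$(1,2)$, $(2,3)$, $(3,1)$ form a triangle.

\begin{proposition}\label{pr-diamond}
Let $x'$ and $x''$ be obtained from $x$ by nontrivial moves at two different variables, and let $y$ be obtained
by making both changes. If the two transitions do not conflict, then $E(x)+E(y)\le E(x')+E(x'')$.
In particular, $y$ is feasible.
\end{proposition}

\begin{proof}
As a function of the two variables, each term of $E$ is a positive multiple of a section or depends
on at most one variable. So the inequality holds term by term.
\end{proof}

\begin{proposition}\label{pr-easy}
If there are no conflicts, then $\Rec$ is in \cP\ and every component of $\mc{R}_k(E)$ has diameter
at most $n$.
\end{proposition}

\begin{proof}
Applying Proposition~\ref{pr-diamond} at $x$ and then at $x'$ shows that its inequality is an equality.
Hence a move at $j\ne i$ does not change the function $a\mapsto E(x[i\leftarrow a])-E(x)$, including its
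infinite values. So the component of $s$ in $\mc{R}_\infty(E)$ is the product of the sets
$\{a \mid E(s[i\leftarrow a])<\infty\}$, and on it $E$ is a sum of unary functions. If $t$ lies in this
product, we move each variable directly to its value in $t$, starting with the moves that lower the
energy. The energy never exceeds $\max\{E(s),E(t)\}$.
\end{proof}

\paragraph{Families of languages.}
An operation $c\colon D^p\to D$ is a \emph{polymorphism} of $\Gamma$ if, for each $\varphi\in\Gamma$, the
set of tuples on which $\varphi$ is finite is closed under applying $c$ coordinatewise. The feasible
configurations of any energy are then closed under $c$. The operation is \emph{cyclic} if
$c(a,\ldots,a)=a$ and $c(a_1,\ldots,a_p)=c(a_2,\ldots,a_p,a_1)$. We call $\Gamma$ \emph{Taylor} if it has
cyclic polymorphisms of arbitrarily large arity. Finite-valued languages are Taylor, since every
operation is a polymorphism. The next theorem combines the hardness theorem of Bulatov, Jeavons, and
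Krokhin~\cite{BJK} with the cyclic term theorem of Barto and Kozik~\cite{BK}.

\begin{theorem}\label{th-cyclic}
Either $\Gamma$ has cyclic polymorphisms of every prime arity greater than $q$, or it is \NP-complete
to decide whether a partial assignment extends to a feasible configuration of an energy over $\Gamma$.
\end{theorem}

We call $\Gamma$ \emph{Boolean} if $q=2$. We call it a \emph{graph language} if there is an
undirected graph $H$ on $D$, possibly with loops, such that each function in $\Gamma$ is either
finite-valued, or binary and finite exactly on the edges of $H$.

\paragraph{Independent sets.}
In the problem TAR-ISR we are given a graph, an integer $\ell\geq 0$, and two independent sets of size at
least $\ell$. We ask whether one can be turned into the other by adding and removing single vertices,
through independent sets of size at least $\ell$. The problem is \PSPACE-complete~\cite{Ito,KMM}, and
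it is \NP-hard on bipartite graphs~\cite{LM}. In general graphs, the lengths of shortest sequences are
not bounded by any polynomial. This follows from the lower bounds for token jumping in~\cite{BDPT}
and the equivalence of the two models~\cite{KMM}.

\section{NP-completeness for bipartite conflict graphs}\label{sec-np}

\subsection{NP-hardness}\label{sec-hardness}
In our reductions each variable has a \emph{type}, which is a transition $(a,b)$. The variable is
\emph{off} if its value is $a$ and \emph{on} if its value is $b$. All its other values are given a large
unary cost $M$.

\begin{lemma}\label{le-gadget}
Let $u$ and $v$ be variables of conflicting types. There is an energy on $\{u,v\}$, with coefficients
of size $\Oh(M)$, that is $0$ when both are off or when one is on and the other off, and is at least
$M$ otherwise.
\end{lemma}

\begin{proof}
Take $\psi$ as in~\eqref{eq-conflict}. Subtract the constant $\psi(a,c)$, subtract
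$\psi(b,c)-\psi(a,c)$ when $u=b$, and subtract $\psi(a,d)-\psi(a,c)$ when $v=d$. These are unary costs. The
result vanishes on the three required pairs and is positive or infinite on $(b,d)$. Multiply it by a large
weight, and add large unary costs on the remaining values.
\end{proof}

We call this energy an \emph{exclusion gadget}. A section may have constants among its arguments. In an instance, we
replace each such constant by a new variable, and we give all other values of this variable a unary cost so
large that they occur in no node of $\mc{R}_k(E)$. This does not change the reconfiguration graph or the
minimum energy, so we do not mention these variables again.

\begin{theorem}\label{th-hardness}
If there is a conflict, then $\Rec$ is \NP-hard.
\end{theorem}

\begin{proof}
Take an instance of TAR-ISR on a bipartite graph with $N$ vertices. Turn the vertices into variables,
giving the two sides conflicting types. Place an exclusion gadget with $M=N+1$ on every edge, and
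charge $-1$ for each variable that is on. Then $\mc{R}_{-\ell}(E)$ is the reconfiguration graph of the
independent sets of size at least $\ell$.
\end{proof}

\subsection{Membership in NP}\label{sec-membership}
For the rest of Section~\ref{sec-np} we assume that $X(\Gamma)$ is bipartite. Our goal is the following bound.

\begin{theorem}\label{th-diameter}
Let $\mc{C}$ be a component of $\mc{R}_k(E)$, and let $\Delta$ be the diameter of the component of
$\mc{R}_\infty(E)$ that contains it. Then $\mc{C}$ has diameter $\Oh(n^2\Delta^6)$.
\end{theorem}

We may assume that $\Delta\ge1$, and we set $\rho=q\Delta$. The proof has two stages. The first replaces
the energy by a periodic submodular function. We state its outcome now and prove it at the end of this
subsection.

\begin{lemma}\label{le-lattice}
Let $s\in\mc{C}$. There are a sublattice $\mc{L}\subseteq\Z^V$ containing $0$, a map $\pi$ from $\mc{L}$
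to feasible configurations, and a set $\Pi$ of nonzero nonnegative integer vectors with pairwise disjoint
supports, such that $F=E\circ\pi$ is submodular and the following hold.
\begin{itemize}
\item[(L1)] The map $\pi$ sends paths to walks. From $s$ one can reach $\pi(0)$ by at most $n$ moves,
none of which increases the energy.
\item[(L2)] For every $h\in\mc{L}$ and every walk $\pi(h)=x^0,\ldots,x^m$, there is a path
$h=h^0,\ldots,h^m$ with $F(h^r)\le E(x^r)$ for all $r$.
\item[(L3)] Every $\lambda\in\Pi$ satisfies $\|\lambda\|\le3\rho$, $\mc{L}+\lambda=\mc{L}$, and
$F(h+\lambda)=F(h)$ for all $h\in\mc{L}$.
\item[(L4)] The difference of any two points of $\mc{L}$ can be written as
$\delta+\sum_{\lambda\in\Pi}c_\lambda\lambda$, with integers $c_\lambda$ and $\|\delta\|\le\rho$.
\end{itemize}
\end{lemma}

The second stage is a descent in $\mc{L}$. A path is \emph{low} if $F\le k$ at all its points, and
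\emph{monotone} if it is weakly increasing or weakly decreasing. After deleting repetitions, a monotone path
from $g$ to $h$ has length at most $\|g-h\|$. The next lemma extends the monotone descent lemma
of~\cite{LM}. The second half of its proof is the uncrossing argument of Bienstock and Seymour~\cite{BS}.

\begin{lemma}\label{le-escape}
If some low path leads from $z$ to a point with a smaller value of $F$, then so does some monotone low path.
\end{lemma}

\begin{proof}
Let $z=p^0,p^1,\ldots$ be the given path. By submodularity,
\[
F(p^r\vee z)+F(p^r\wedge z)\le F(p^r)+F(z).
\]
So there is a first index $m$ at which one of the two terms on the left is less than $F(z)$. For $r<m$
both terms are at least $F(z)$, and hence both are at most $F(p^r)\le k$. By symmetry, suppose that
$F(p^m\vee z)<F(z)$. Then the points $p^r\vee z$, for $r\le m$, form a low path inside a finite interval $[z,b]$.

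Consider all sequences $z=y^0,\ldots,y^m$ in $[z,b]$ such that $F(y^r)\le k$ for all $r$,
$F(y^m)<F(z)$, and each $y^r$ \emph{exceeds} $y^{r-1}$ in at most one coordinate. We have just found one.
Choose one that minimizes $\sum_r F(y^r)$ and, subject to this, the sum of all coordinates of all its points.

Suppose that $y^{r-1}\not\le y^r$, so that $r\ge2$. If $F(y^{r-1}\wedge y^r)\le F(y^{r-1})$, replace $y^{r-1}$ by
$y^{r-1}\wedge y^r$. Otherwise submodularity gives $F(y^{r-1}\vee y^r)<F(y^r)$, and we replace $y^r$ by
$y^{r-1}\vee y^r$. Neither replacement creates a new coordinate in which a point exceeds its predecessor.
Both contradict the choice of the sequence. Hence the sequence is increasing, and so it is a path.
\end{proof}

We call an interval $[a,b]$ \emph{traversable} if there is an increasing low path from $a$ to $b$.

\begin{lemma}\label{le-through}
If $[a,b]$ is traversable and $z$ minimizes $F$ on $[a,b]$, then some increasing low path from $a$ to $b$
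passes through $z$.
\end{lemma}

\begin{proof}
Let $(p^r)$ be an increasing low path from $a$ to $b$. Both $F(p^r\wedge z)$ and $F(p^r\vee z)$ are at least
$F(z)$, so both are at most $F(p^r)$. Follow $(p^r\wedge z)$ from $a$ to $z$, and then $(p^r\vee z)$ from $z$ to $b$.
\end{proof}

\begin{lemma}\label{le-descent}
There is a low path of length at most $800\rho^6n^2$ from $0$ to a point $z$ from which no low path leads
to a smaller value of $F$. If each coordinate ranges over at most $q$ consecutive integers on $\mc{L}$, then
length $2q^2n^2$ suffices.
\end{lemma}

\begin{proof}
We maintain a traversable interval $[a,b]$ and a minimizer $z$ of $F$ on it. Initially $a=b=z=0$; note that
$F(0)\le k$ by (L1). As long as some low path leads from $z$ to a smaller value, we perform a \emph{round}.

By Lemma~\ref{le-escape}, there is a monotone low path from $z$ to a point $y$ with $F(y)<F(z)$. Suppose
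that it is increasing; the other case is symmetric. By Lemma~\ref{le-through}, we may replace $y$ by a
coordinatewise minimal minimizer of $F$ on $[z,y]$. The same lemma gives increasing low paths from $a$ to
$z$ and from $z$ to $b$. Let $p$ be a point of the latter. Then $y\wedge p\in[z,b]$, so
$F(y\wedge p)\ge F(z)>F(y)$, and therefore $F(y\vee p)\le F(p)$. So we can go from $a$ to $z$, then to $y$, and then
through the points $y\vee p$ to $y\vee b$. This shows that $[a,y\vee b]$ is traversable. It is our new interval,
and we let $z'$ minimize $F$ on it. By Lemma~\ref{le-through}, there is a low path from $z$ through $a$ to $z'$ of
length at most $2\|(y\vee b)-a\|$.

The interval grows in every round, because $y\notin[a,b]$. This proves the second statement. For the first,
we bound the growth in one round and then the number of rounds.

Write $y-z=\delta+\sum_\lambda c_\lambda\lambda$ as in (L4). We cannot have $y-z\ge\lambda$ for any $\lambda\in\Pi$,
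since $y-\lambda$ would be a smaller minimizer. So each $\lambda$ has a coordinate $i$ in its support with
$\delta_i+c_\lambda\lambda_i<\lambda_i$, which implies $c_\lambda\le|\delta_i|$. The supports are disjoint, so the
positive coefficients sum to at most $\rho$. As $y\ge z$, we get $\|y-z\|\le\rho+3\rho^2\le4\rho^2$. Hence
$\|b-a\|$ grows by at most $4\rho^2$ in a round.

Next, use (L4) to write
\[
b-a=\delta'+\sum_{\lambda} c'_\lambda\lambda \qquad\text{and}\qquad y-a=\delta''+\sum_{\lambda} c''_\lambda\lambda .
\]
Call $\lambda$ \emph{saturated} if $c'_\lambda\ge3\rho$. Obtain $y'$ from $y$ by changing $c''_\lambda$ to $\rho$ for
every saturated $\lambda$. If $i$ is in the support of a saturated $\lambda$, then
\[
0\le\delta''_i+\rho\lambda_i\le\delta'_i+3\rho\lambda_i\le b_i-a_i ,
\]
so $a_i\le y'_i\le b_i$. By (L3) we have $y'\in\mc{L}$ and $F(y')=F(y)<F(z)$, so $y'\notin[a,b]$. Thus there is a
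coordinate $i$, outside all saturated supports, at which $y_i=y'_i$ does not lie between $a_i$ and $b_i$. The
round increases $b_i-a_i$, and before the round $b_i-a_i<\rho+3\rho\cdot3\rho\le10\rho^2$. This can happen at most
$10\rho^2$ times for each coordinate.

So there are at most $10\rho^2n$ rounds, and $\|b-a\|\le40\rho^4n$ throughout. Each round contributes a path of
length at most $80\rho^4n$.
\end{proof}

We can now deduce Theorem~\ref{th-diameter}. Increase $k$ slightly and add small generic unary costs, so that
$\mc{R}_k(E)$ is unchanged and all feasible configurations have different energies. Let $x^\star$ be the unique
minimizer of $E$ on $\mc{C}$. Given $s\in\mc{C}$, apply Lemmas~\ref{le-lattice} and~\ref{le-descent}. By (L1), there is
a walk in $\mc{C}$ from $s$ to $\pi(z)$ of length at most $n+800\rho^6n^2$. By (L2), a walk in $\mc{C}$ from $\pi(z)$ to
$x^\star$ yields a low path from $z$ to a point of value at most $E(x^\star)$. Hence $F(z)\le E(x^\star)$, and so
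$\pi(z)=x^\star$. Every node of $\mc{C}$ is therefore within distance $\Oh(n^2\Delta^6)$ of $x^\star$.

\subsubsection*{Proof of Lemma~\ref{le-lattice}}
Fix a bipartition of $X(\Gamma)$ into \emph{forward} and \emph{backward} transitions, and write $a\to b$ if $(a,b)$ is
forward. Because of the reversal edges, this defines a tournament on $D$. Proposition~\ref{pr-diamond} applies to any
two forward moves at different variables, and to any two backward moves at different variables.

For a feasible $x$, the \emph{line} $L_i(x)$ is the set of values $a$ for which $x[i\leftarrow a]$ is feasible. Its
\emph{blocks} are the strong components of the tournament induced on it. We number the blocks consecutively, so that
all arcs between different blocks go from the lower number to the higher. The \emph{rise} of a move at $i$ is the
number of the block of the new value minus that of the old value. It is less than $q$ in absolute value. A move of positive
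rise is forward, and a move of negative rise is backward. We call a move \emph{ascending}, \emph{descending}, or
\emph{neutral} if its rise is nonnegative, nonpositive, or zero, respectively.

Our first lemma shows that the other variables cannot distinguish between the values in a block. A similar fact about
cycles in a tournament appears in the work of Cohen, Cooper, and Jeavons~\cite{CCJ}.

\begin{lemma}\label{le-slide}
Let $y$ be obtained from $x$ by a move at $j$, let $i\ne j$, and let $S=L_i(x)\cap L_i(y)$. Then the strong components of
$S$ are consecutive blocks of both $L_i(x)$ and $L_i(y)$. On each of them, the function
$d(a)=E(y[i\leftarrow a])-E(x[i\leftarrow a])$ is constant.
\end{lemma}

\begin{proof}
We may assume that the move is forward. The function $d$ is finite on $S$, equals $+\infty$ on
$L_i(x)\setminus S$, and equals $-\infty$ on $L_i(y)\setminus S$. We claim that $d(a)\ge d(b)$ whenever
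$a\to b$, both values lie in $L_i(x)\cup L_i(y)$, and at least one of them lies in $S$.

Suppose that $d(a)<d(b)$. Then $y[i\leftarrow a]$ and $x[i\leftarrow b]$ are feasible. If $a\in S$, they are reached by two
forward moves from $x[i\leftarrow a]$. If $b\in S$, they are reached by two backward moves from $y[i\leftarrow b]$. In both cases
Proposition~\ref{pr-diamond} gives
\[
E(x[i\leftarrow a])+E(y[i\leftarrow b])\le E(x[i\leftarrow b])+E(y[i\leftarrow a])<\infty .
\]
This says that $d(b)\le d(a)$, a contradiction.

By the claim, all arcs between $L_i(x)\setminus S$ and $S$ enter $S$, and all arcs between $S$ and $L_i(y)\setminus S$ leave
$S$. So $S$ consists of the last blocks of $L_i(x)$ and of the first blocks of $L_i(y)$. Finally, $d$ does not increase along
arcs within $S$, so it is constant on strong components.
\end{proof}

Since $x_i\in S$, we obtain the following facts.
\begin{itemize}
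\item[(B1)] A move at $j\ne i$ preserves the block that contains $x_i$, and it preserves the energy differences between the values
in this block.
\item[(B2)] If a move at $i$ is possible both before and after a move at $j\ne i$, then it has the same rise in both cases.
\item[(B3)] A neutral move changes no line. Indeed, by (B1), a neutral move at $i$ remains possible after any move at
$j\ne i$, and so does its reverse.
\end{itemize}

The \emph{displacement} of a walk is the vector in $\Z^V$ whose $i$th coordinate is the total rise of its moves at $i$.
A \emph{lift} is a pair $(x,h)$ such that some walk in $\mc{R}_\infty(E)$ from $s$ to $x$ has displacement $h$. We call $h$ the
\emph{height} of the lift. A move at $i$ takes a lift to a lift, adding its rise to $h_i$. We let $\mc{L}$ be the set of all heights.

\begin{lemma}\label{le-join}
From any two lifts $(x,h)$ and $(y,g)$ there are ascending walks to a common lift of height $h\vee g$, and descending walks to a
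common lift of height $h\wedge g$.
\end{lemma}

\begin{proof}
Consider two ascending moves from the same lift, leading to heights $e'$ and $e''$. We claim that each can be followed by one
ascending move so as to reach a common lift of height $e'\vee e''$. If they are at the same variable, we move from the
value of smaller rise to the other value, breaking a tie arbitrarily. Suppose they are at different variables. Then they can be combined, by
Proposition~\ref{pr-diamond} if both rises are positive, and by (B3) otherwise. By (B2), both orders lead to height $e'\vee e''$.

By filling in a rectangular grid, one square at a time, we see that two ascending walks from the same lift can be continued by
ascending walks to a common lift. Its height is the join of their final heights. The same holds for descending walks and meets.

Any two lifts are connected by a walk. By induction on its length, they can descend to a common lift: an additional ascending
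move can be reversed, and an additional descending move is handled by the grid. Reversing the two descending walks and using the grid
once more proves the statement about joins. The statement about meets is symmetric.
\end{proof}

Thus $\mc{L}$ is a sublattice. If $h_i=g_i$, then all moves at $i$ in the ascending walks of Lemma~\ref{le-join} are neutral.
So, by (B1), the block that contains $x_i$ in a lift $(x,h)$ depends only on $i$ and $h_i$. We denote it by $B_i(h_i)$. The energy
differences between its values also depend only on $i$ and $h_i$. This has three consequences.
\begin{itemize}
\item[(H1)] For $h\in\mc{L}$, the lifts of height $h$ are exactly the pairs $(x,h)$ with $x\in\prod_iB_i(h_i)$. Any two of them are
joined by at most $n$ neutral moves.
\item[(H2)] In a lift $(x,h)$, the blocks of $L_i(x)$ are the sets $B_i(m)$, in order, where $m$ ranges over an interval of
integers containing $h_i$. In particular, these sets are pairwise disjoint.
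\item[(H3)] If $h\le g$, then there is an ascending walk from any lift of height $h$ to any lift of height $g$.
\end{itemize}

Fix a cheapest value in each $B_i(m)$, and let $\pi(h)_i$ be the value fixed in $B_i(h_i)$. From any lift $(x,h)$ we can reach
$(\pi(h),h)$ by at most $n$ neutral moves that do not increase the energy. Hence $F(h)=E(\pi(h))$ is the least energy of a lift of
height $h$. As $\pi(h)_i$ depends only on $h_i$, we obtain (L1). Recording the heights along a walk gives (L2).

To prove that $F$ is submodular, let $g,h\in\mc{L}$. Take ascending walks from height $g\wedge h$ to heights $g$ and $h$, and ignore
their neutral moves. We get strictly increasing paths $(g^r)$ and $(h^t)$, which change disjoint sets of coordinates. When one
of their steps raises coordinate $i$ from $m$ to $m'$, all arcs go from $B_i(m)$ to $B_i(m')$, by (H2). So $\pi(g^{r+1}\vee h^t)$ and
$\pi(g^r\vee h^{t+1})$ are obtained from $\pi(g^r\vee h^t)$ by forward moves at different variables. Proposition~\ref{pr-diamond} gives
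\[
F(g^r\vee h^t)+F(g^{r+1}\vee h^{t+1})\le F(g^{r+1}\vee h^t)+F(g^r\vee h^{t+1}).
\]
Summing over $r$ and $t$, we get $F(g\wedge h)+F(g\vee h)\le F(g)+F(h)$.

It remains to find $\Pi$. Let $\Lambda$ be the group of displacements of closed walks at $s$. If $(x,h)$ is a lift, then $(x,g)$ is a
lift if and only if $g-h\in\Lambda$. So $\mc{L}$ and $F$ are invariant under $\Lambda$. For $\lambda\in\Lambda$, we have
$s_i\in B_i(0)\cap B_i(\lambda_i)$ for every $i$. By (H1), $(s,\lambda\vee0)$ is a lift, so $\lambda\vee0\in\Lambda$. Hence $\Lambda$ is also closed
under meets, as $\lambda\wedge\mu=\lambda-((\lambda-\mu)\vee0)$.

Let $\Pi$ be the set of minimal nonzero nonnegative elements of $\Lambda$. Two distinct members of $\Pi$ have meet $0$, and so have
disjoint supports. By repeated subtraction, every nonnegative element of $\Lambda$ is a sum of members of $\Pi$. Since
$\lambda=(\lambda\vee0)-((-\lambda)\vee0)$, the set $\Pi$ generates $\Lambda$.

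A breadth-first search tree rooted at $s$ shows that $\Lambda$ is also generated by the displacements of closed walks of length at most
$2\Delta+1$. These have norm at most $3\rho$, and each $\lambda\in\Pi$ has a nonzero coefficient in one of them. As the supports are disjoint,
$\|\lambda\|\le3\rho$. This proves (L3). Finally, given lifts $(x,h)$ and $(y,g)$, let $\delta$ be the displacement of a shortest walk from $x$
to $y$. Then $\|\delta\|\le\rho$ and $g-h-\delta\in\Lambda$, which proves (L4). \qed

\subsection{Distances without costs}\label{sec-tame}
We call $\Gamma$ \emph{tame} if the components of $\mc{R}_\infty(E)$ have diameter bounded by a polynomial in $n$, for all energies $E$ over
$\Gamma$. We show that our three families are tame when $X(\Gamma)$ is bipartite. We keep the notation of the proof of
Lemma~\ref{le-lattice}. Note that heights and blocks depend only on the tournament and on which configurations are feasible.

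\begin{lemma}\label{le-taylor}
If $\Gamma$ is Boolean or Taylor, then each coordinate ranges over at most $q$ consecutive integers on $\mc{L}$.
\end{lemma}

\begin{proof}
If $D=\{0,1\}$ and, say, $0\to1$, then every lift has $h_i=x_i-s_i$. So let $\Gamma$ be Taylor, and fix a variable $i$. By (H2), the heights at $i$ form an
interval of integers. It suffices to show that the sets $B_i(m)$ are pairwise disjoint.

We first make an observation. Take two lifts with the same value $a$ at $i$, whose heights at $i$ are $m$ and $m'$. Let each make a move after which
its value at $i$ is $b$, and let the new heights be $m_1$ and $m_1'$. Then $m_1'-m_1$ has the same sign as $m'-m$. This is clear if $a=b$. By symmetry,
suppose that $a\to b$ and $m\le m'$. Both rises are nonnegative. By (H2), the sets $B_i(m),\ldots,B_i(m_1)$ are pairwise disjoint, and so are
$B_i(m'),\ldots,B_i(m_1')$. If $m<m'$, then $a\in B_i(m)\cap B_i(m')$ forces $m_1<m'\le m_1'$. If $m=m'$, then $b\in B_i(m_1)\cap B_i(m_1')$ forces $m_1=m_1'$.

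Now suppose that two of the sets intersect. By (H1), there are lifts $(x,h)$ and $(y,g)$ with $x_i=y_i=a$ and $h_i\ne g_i$. Let
$x=x^0,\ldots,x^\ell=y$ be a walk of displacement $g-h$. Take a cyclic polymorphism $c$ of arity $p>|g_i-h_i|$, and map the grid $\{0,\ldots,\ell\}^p$ to
feasible configurations by
\[
(t_1,\ldots,t_p)\mapsto c(x^{t_1},\ldots,x^{t_p}).
\]
Every edge of the grid is sent to a move. The boundary of every unit square is sent to a walk of displacement zero. This is clear if its two
directions change the same variable, and it follows from (B2) otherwise. So all routes from $(0,\ldots,0)$ to $(\ell,\ldots,\ell)$ have the same
displacement. A monotone route from $(t,\ldots,t)$ to $(t+1,\ldots,t+1)$ leads from $x^t$ to $x^{t+1}$ and changes only one variable. Hence the common
displacement is $g-h$.

Consider the route that raises the $p$ coordinates from $0$ to $\ell$, one after another. It consists of $p$ walks. Since $c$ is cyclic, variable $i$ takes
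the same sequence of values $c(x^t_i,a,\ldots,a)$ in each of them. Let $h_i=m_0,m_1,\ldots,m_p=g_i$ be the heights at $i$ at the ends of these walks.
Applying the observation along two consecutive walks, we see that all differences $m_r-m_{r-1}$ have the same sign. So either $g_i=h_i$ or
$|g_i-h_i|\ge p$, a contradiction.
\end{proof}

The idea that Taylor polymorphisms rule out winding is known from the topology of solution spaces; see Meyer and Opr\v{s}al~\cite{MO}. For graph
languages winding does occur, as it does for $3$-colorings, but adjacent variables must wind at the same rate.

\begin{lemma}\label{le-graph}
If $\Gamma$ is a graph language, then every component of $\mc{R}_\infty(E)$ has diameter $\Oh(n^2)$.
\end{lemma}

\begin{proof}
The feasible configurations are the homomorphisms from a graph $G$ on $V$ to $H$. We may assume that $G$ is connected and that $n\ge2$. A loop of $G$ at $u$
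only restricts the values that are \emph{admissible} for $u$; below, edges are not loops. Fix a feasible $s$.

For each edge $uv$, apply the construction of Lemma~\ref{le-lattice} to this single constraint, starting from $(s_u,s_v)$. It gives a sublattice
$\mc{L}_{uv}\subseteq\Z^2$, for which (L3) and (L4) hold with $\rho_0=q^3$ in place of $\rho$. No period in $\Pi$ has a zero coordinate. Indeed, by (H3) such a
period would be the displacement of a closed walk in which one variable makes only neutral moves. By (B3), the line of the other variable would never change,
so its total rise would be zero too. Hence $\Pi$ is empty or consists of one positive vector $(\lambda_u,\lambda_v)$.

Let $uv$ and $uw$ be two edges. Since $H$ is undirected, they give the same two-variable problem, and their starting points differ by a move at the second
variable. So their lifts differ only by a translation in the second coordinate, and they have the same sets $B_u(m)$ and the same periods. By (B2), a move at
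$u$ that is possible in $G$ has the same rise for both edges.

Let $\mc{M}$ be the set of $h\in\Z^V$ such that $(h_u,h_v)\in\mc{L}_{uv}$ for every edge and each $B_u(h_u)$ contains an admissible value. This is a sublattice.
A walk from $s$ to a configuration $t$ gives a path in $\mc{M}$ from $0$ to a point $g$ with $t\in\prod_uB_u(g_u)$. Conversely, fix an admissible value in each
block that has one. By (H1), a path of length $\ell$ in $\mc{M}$ from $0$ to any point $g'$ with the same blocks as $g$ then gives a walk from $s$ to $t$ of length at
most $\ell+2n$.

If there are no periods, then $|g_u|\le\rho_0$ for all $u$, and we set $g'=g$. Otherwise the numbers $\lambda_u\le3\rho_0$ form a vector $\lambda$, and translation
by $\lambda$ preserves $\mc{M}$ and all blocks. By (L4), the ratios $g_u/\lambda_u$ differ by at most $\rho_0$ across each edge, and so by at most $n\rho_0$ overall.
Set $g'=g-j\lambda$, where $j$ is the floor of the least ratio if all ratios are positive, the ceiling of the largest ratio if all are negative, and $0$ otherwise.
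In all cases $\|g'\|=\Oh(n^2)$, and we have $g'=g$, or $0\le g'\le g$, or $g\le g'\le0$. Taking the meet or the join of our path with $g'$, if necessary, we obtain a path
$0=p^0,\ldots,p^m=g'$ in $\mc{M}$.

The points $(p^0\vee\cdots\vee p^r)\wedge(0\vee g')$ form an increasing path from $0$ to $0\vee g'$. In the same way, the reversed path gives an increasing path from
$g'$ to $0\vee g'$. Without repetitions, these two paths have total length at most $\|g'\|$.
\end{proof}

Not every language with a bipartite conflict graph is tame. Let $D=\Z_7$, and take the two constraints $b-2a\in\{0,1,2\}$ and $b-a\in\{0,1\}$, with cost $0$ when satisfied and $\infty$
otherwise. Call a transition forward if it adds $1$, $2$, or $4$. In either constraint, a forward move at $a$ lowers the expression and a forward move at $b$ raises it.
So two forward moves, or two backward moves, never conflict. Now impose $x_{i+1}-2x_i\in\{0,1,2\}$ and $y_i-x_i\in\{0,1\}$ on variables $x_1,y_1,\ldots,x_N,y_N$. Every nontrivial move changes a
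variable by $\pm1$, so walks from the zero configuration lift to integer solutions. By backward induction on $i$, one can increment $x_i$ after moving $y_i$ and the later variables,
whenever the constraint with $x_{i-1}$ allows it. So one can reach $x_1=3$. But every integer solution with $x_1\equiv3 \pmod 7$ has $|x_N|\ge2^N$.

\section{PSPACE-completeness for non-bipartite conflict graphs}\label{sec-pspace}
We now assume that $X(\Gamma)$ has an odd cycle, possibly a loop, and we reduce from TAR-ISR in general graphs. The reversal edges of the cycle are pairwise disjoint. So an odd number
$m$ of its vertices lie on none of them. Call these vertices $e_0,\ldots,e_{m-1}$, in cyclic order, and put $e_m=e_0$. Between $e_r$ and $e_{r+1}$ the cycle has the form
\[
e_r,\ f_1,\ \bar f_1,\ \ldots,\ f_d,\ \bar f_d,\ e_{r+1},
\]
where $d\ge0$, the transition $\bar f_j$ is the reverse of $f_j$, and all other edges are conflict edges.

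A \emph{wire} between a variable $u$ of type $e_r$ and a variable $v$ of type $e_{r+1}$ consists of new variables $w_1,\ldots,w_d$, of types $f_1,\ldots,f_d$, and an exclusion gadget for each
conflict edge above. Here we view $w_j$ also as a variable of type $\bar f_j$, with on and off exchanged. Write $1$ for on and $0$ for off, with respect to the original types. The wire has cost $0$ if
\[
1-u\ \ge\ w_1\ \ge\ \cdots\ \ge\ w_d\ \ge\ v,
\]
and cost at least $M$ otherwise. So $u$ and $v$ cannot both be on at cost $0$. If exactly one is on, the wire has a unique setting of cost $0$. If both are off, its settings of cost $0$
are connected by moves; one of them allows $u$ to be switched on, and one allows $v$ to be switched on.

Let $G$ be a graph with $N$ vertices, and let $\ell$ be the threshold of the TAR-ISR instance. We construct a weighted graph $G'$. Each vertex of $G$ gets type $e_0$ and weight $2$. Each edge of $G$ is
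replaced by $2N+2$ internally disjoint paths with $m$ edges. The inner vertices of each path have types $e_1,\ldots,e_{m-1}$ and weight $1$. Let $W$ be $(m-1)/2$ times the number of paths. We call an
independent set of $G'$ \emph{heavy} if its weight is at least $2\ell+W-1$.

The energy $E$ has a wire on each edge of $G'$, and it charges minus the weight of each vertex that is on. We take $M$ to be the total weight of $G'$ plus $2$, and $k=-(2\ell+W-1)$. Then the
nodes of $\mc{R}_k(E)$ are the heavy independent sets of $G'$, together with wire settings of cost $0$.

Let $I$ be an independent set of $G$ of size at least $\ell$. We extend it to a heavy set by choosing $(m-1)/2$ inner vertices on each path. This is possible because at most one end of the path lies in $I$.
We then set the wires at cost $0$, and we call any configuration obtained in this way an \emph{encoding} of $I$.

\begin{lemma}\label{le-forward}
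If there is a TAR sequence from $I$ to $J$ in $G$, then any encodings of $I$ and $J$ are connected in $\mc{R}_k(E)$.
\end{lemma}

\begin{proof}
By the properties of wires, it suffices to connect the two heavy sets by adding and removing single vertices, through heavy sets. Consider a path with inner vertices $p_1,\ldots,p_{m-1}$. The independent
sets of $(m-1)/2$ inner vertices are
\[
\{p_1,p_3,\ldots,p_{2j-1}\}\cup\{p_{2j+2},p_{2j+4},\ldots,p_{m-1}\}, \qquad 0\le j\le(m-1)/2 .
\]
If one end of the path is in the current set, exactly one of these is possible. If neither end is, we can pass between consecutive choices by removing one vertex and then adding one. The weight drops by only
$1$, so the set stays heavy. Thus all extensions of the same independent set of $G$ are connected. If two independent sets of size at least $\ell$ differ in one vertex, then deleting this vertex from an extension
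of the larger gives an extension of the smaller.
\end{proof}

\begin{lemma}\label{le-backward}
Every heavy set meets $V(G)$ in an independent set of $G$ of size at least $\ell$. Hence a walk between encodings of $I$ and $J$ in $\mc{R}_k(E)$ gives a TAR sequence from $I$ to $J$ that is no longer than the walk.
\end{lemma}

\begin{proof}
Suppose that an independent set of $G'$ contains both ends of an edge of $G$. Then $m\ge3$, and the set has at most $(m-3)/2$ inner vertices on each of the $2N+2$ paths for this edge. Its weight is at most
$2N+W-(2N+2)=W-2$, so it is not heavy. Moreover, the inner vertices of any independent set have weight at most $W$. So a heavy set contains at least $(2\ell-1)/2$, and thus at least $\ell$, vertices of $G$.
\end{proof}

We now combine our results.

\begin{theorem}\label{th-main}
Let $\Gamma$ be a language on a finite domain.
\begin{enumerate}
\item If there are no conflicts, then $\Rec$ is in \cP.
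\item If there is a conflict and $X(\Gamma)$ is bipartite, then $\Rec$ is \NP-hard. It is \NP-complete if $\Gamma$ is tame, which in this case holds for every Taylor language, every Boolean language, and every graph language.
\item If $X(\Gamma)$ is not bipartite, then $\Rec$ is \PSPACE-complete.
\end{enumerate}
Moreover, the components of all graphs $\mc{R}_k(E)$ have diameter polynomial in $n$ if and only if $X(\Gamma)$ is bipartite and $\Gamma$ is tame.
\end{theorem}

\begin{proof}
The first item is Proposition~\ref{pr-easy}. In the second, hardness is Theorem~\ref{th-hardness}, and for a tame language Theorem~\ref{th-diameter} provides a certificate of polynomial length. Graph languages are tame by
Lemma~\ref{le-graph}. For Taylor and Boolean languages, Lemma~\ref{le-taylor} lets us use the second bound of Lemma~\ref{le-descent} in the proof of Theorem~\ref{th-diameter}. This gives diameter $\Oh(n^2)$ for every $k$, and so also tameness.

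The third item follows from Lemmas~\ref{le-forward} and~\ref{le-backward}; membership in \PSPACE\ holds for every language, by Savitch's theorem. These two lemmas also transfer the superpolynomial distances of TAR-ISR to every
language whose conflict graph is not bipartite. Since $\mc{R}_k(E)=\mc{R}_\infty(E)$ for large $k$, the last statement now follows from Theorem~\ref{th-diameter}.
\end{proof}

\begin{corollary}\label{co-tractable}
Assume that $\cP\ne\NP$. If energies over $\Gamma$ can be minimized in polynomial time, then every component of $\mc{R}_k(E)$ has diameter $\Oh(n^2)$, and $\Rec$ is in \NP.
\end{corollary}

\begin{proof}
By the proof of Lemma~\ref{le-backward}, the minimum of the energy constructed above is $-(2\alpha+W)$, where $\alpha$ is the independence number of $G$. So $X(\Gamma)$ has no odd cycle. Using large unary costs, we can decide in
polynomial time whether a partial assignment extends to a feasible configuration. So $\Gamma$ is Taylor by Theorem~\ref{th-cyclic}, and the bound was shown in the proof of Theorem~\ref{th-main}.
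\end{proof}

Finally, on the Boolean domain we can do without the unary costs. The following extends the dichotomy of~\cite{GKMP,Schw} from relations to arbitrary cost functions.

\begin{corollary}\label{co-boolean}
Let $\Gamma$ be a language on $\{0,1\}$. Consider the version of $\Rec$ in which there are no unary costs $u_i$, and constants may be used as arguments of constraints. This problem is in \cP, \NP-complete, or \PSPACE-complete.
\end{corollary}

\begin{proof}
Consider the unary functions with two finite values that arise from members of $\Gamma$ by filling each argument with one fixed variable or with a constant. If all of them are constant, then the energy is constant on each component
of $\mc{R}_\infty(E)$. The problem is then $st$-connectivity for Boolean relations with constants, which is in \cP\ or \PSPACE-complete~\cite{GKMP,Schw}. If one of them is strictly increasing and another is strictly decreasing, then
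their weighted sums give all unary costs, up to additive constants. The problem is then equivalent to $\Rec$, and Theorem~\ref{th-main} applies.

By symmetry, it remains to treat the case where one is strictly increasing and none is strictly decreasing. Then a move from $1$ to $0$ never increases the energy. Suppose that some section is finite exactly on $(0,1)$, $(1,0)$, and $(1,1)$.
Place it on every edge of a graph, and place the increasing function on every vertex, with a weight large enough to dominate the finite costs on the edges. For a suitable $k$, the nodes of $\mc{R}_k(E)$ are the vertex covers of at most a given
size. Taking complements gives TAR-ISR, so the problem is \PSPACE-complete.

If there is no such section, then any two moves from $1$ to $0$ can be combined. As in Lemma~\ref{le-join}, any two configurations in one component of $\mc{R}_\infty(E)$ can then reach a common configuration by such moves. So each component
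has exactly one configuration in which no such move is possible. We reach it greedily, from anywhere in the component, without increasing the energy. Hence $s$ and $t$ are connected in $\mc{R}_k(E)$ if and only if they lead to the same configuration,
and the problem is in \cP.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
{\sc L.~Barto and M.~Kozik}, {\em Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem}, Log. Methods Comput. Sci., 8(1:07) (2012).

\bibitem{BS}
{\sc D.~Bienstock and P.~Seymour}, {\em Monotonicity in graph searching}, J. Algorithms, 12 (1991), pp.~239--245.

\bibitem{BC}
{\sc P.~Bonsma and L.~Cereceda}, {\em Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances}, Theor. Comput. Sci., 410 (2009), pp.~5215--5226.

\bibitem{BDPT}
{\sc N.~Bousquet, B.~Durain, T.~Pierron, and S.~Thomass\'e}, {\em Extremal independent set reconfiguration}, Electron. J. Combin., 30 (2023).

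\bibitem{BJK}
{\sc A.~Bulatov, P.~Jeavons, and A.~Krokhin}, {\em Classifying the complexity of constraints using finite algebras}, SIAM J. Comput., 34 (2005), pp.~720--742.

\bibitem{CHJ}
{\sc L.~Cereceda, J.~van~den Heuvel, and M.~Johnson}, {\em Finding paths between 3-colorings}, J. Graph Theory, 67 (2011), pp.~69--82.

\bibitem{CCJ}
{\sc D.~A. Cohen, M.~C. Cooper, and P.~G. Jeavons}, {\em Generalising submodularity and Horn clauses: tractable optimization problems defined by tournament pair multimorphisms}, Theor. Comput. Sci., 401 (2008), pp.~36--51.

\bibitem{GKMP}
{\sc P.~Gopalan, P.~G. Kolaitis, E.~N. Maneva, and C.~H. Papadimitriou}, {\em The connectivity of Boolean satisfiability: computational and structural dichotomies}, SIAM J. Comput., 38 (2009), pp.~2330--2355.

\bibitem{Ito}
{\sc T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno}, {\em On the complexity of reconfiguration problems}, Theor. Comput. Sci., 412 (2011), pp.~1054--1065.

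\bibitem{KMM}
{\sc M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}}, {\em Complexity of independent set reconfigurability problems}, Theor. Comput. Sci., 439 (2012), pp.~9--15.

\bibitem{Kimura}
{\sc K.~Kimura}, {\em Towards an algebraic approach to the reconfiguration CSP}, arXiv:2511.22914.

\bibitem{KZ}
{\sc V.~Kolmogorov and S.~\v{Z}ivn\'y}, {\em The complexity of conservative valued CSPs}, J. ACM, 60 (2013); arXiv:1110.2809.

\bibitem{LM}
{\sc D.~Lokshtanov and A.~E. Mouawad}, {\em The complexity of independent set reconfiguration on bipartite graphs}, ACM Trans. Algorithms, 15 (2019).

\bibitem{MO}
{\sc S.~Meyer and J.~Opr\v{s}al}, {\em A topological proof of the Hell--Ne\v{s}et\v{r}il dichotomy}, arXiv:2409.12627.

\bibitem{MNPR}
{\sc A.~E. Mouawad, N.~Nishimura, V.~Pathak, and V.~Raman}, {\em Shortest reconfiguration paths in the solution space of Boolean formulas}, in Proc. ICALP 2015, pp.~985--996.

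\bibitem{Propp}
{\sc J.~Propp}, {\em Lattice structure for orientations of graphs}, arXiv:math/0209005.

\bibitem{Schw}
{\sc K.~W. Schwerdtfeger}, {\em A computational trichotomy for connectivity of Boolean satisfiability}, arXiv:1312.4524.

\bibitem{Takhanov}
{\sc R.~Takhanov}, {\em A dichotomy theorem for the general minimum cost homomorphism problem}, in Proc. STACS 2010; arXiv:0708.3226.

\bibitem{Wrochna}
{\sc M.~Wrochna}, {\em Homomorphism reconfiguration via homotopy}, in Proc. STACS 2015, pp.~730--742; arXiv:1408.2812.

\end{thebibliography}
\end{document}
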